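\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
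\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Symmetric powers of twisted quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A twisted quadric is a hypersurface of degree two in the Severi--Brauer
variety of a central simple algebra $A$; the smooth ones are the ordinary
quadrics and the involution varieties. We determine the stable birational type
of all their symmetric powers, over any field. Every odd symmetric power is
birational to the product of the twisted quadric with a projective space. For
$n$ even, the $n$-th symmetric power is stably birational to the generalized
Severi--Brauer variety $\SB_e(A)$ with $e=\gcd(n,\ind A)$, and we find its
birational type when $n\leq\deg A$ or $\ind A\leq2$. In particular, the
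symmetric power of order $\deg A$ of an involution variety is rational. The
proofs rest on a correspondence between simplices inscribed in a quadric and
alternating forms.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Springer \cite{Springer}, a quadric with a point of odd degree
has a rational point. Zero-cycles of degree two, on the other hand, always
exist, since they are cut out by lines. Both facts are statements about the
symmetric powers of the quadric, and they suggest that the birational type of
the $n$-th symmetric power is governed by the parity of $n$.

The question is more delicate when the ambient projective space is twisted. Let
$A$ be a central simple algebra of degree $N$, with Severi--Brauer variety
$\SB(A)$ and twisted Grassmannians $\SB_n(A)$. The symmetric powers of $\SB(A)$
itself are understood through the work of Krashen--Saltman \cite{KS} and
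Koll\'ar \cite{Kollar}: for $n\leq N$, the $n$-th one is birational to
$\SB_n(A)\times\PP^{n(n-1)}$. Next come the hypersurfaces of degree two in
$\SB(A)$, which we call twisted quadrics. They include the varieties attached
to orthogonal involutions and to quadratic pairs. To our knowledge, the
classification of their symmetric powers has remained open. It is the subject
of this paper.

Let $Y\subset\SB(A)$ be a smooth twisted quadric over an arbitrary field, and
write $\sim$ for birational and $\approx$ for stable birational equivalence.
Our first goal is to describe the even symmetric powers. A simplex inscribed in
$Y$, together with a function on its vertices, determines an alternating form
on its linear span. For an even number of vertices this form is nondegenerate
in general, and it can then be chosen freely. We deduce that for $n$ even
\begin{align*}
\Sym^nY&\sim\SB_n(A)\times\PP^{n(n-2)}&&\text{if $n\leq N$,}\\
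\Sym^nY&\approx\SB_{\gcd(n,\ind A)}(A)&&\text{for every even $n$,}
\end{align*}
and we show that all even symmetric powers are rational when $\ind A\leq2$.
Our second goal is to describe the odd symmetric powers. Here the alternating
form has a kernel, which yields a rational curve on $Y$ through the given
points. We obtain for every odd $n$
\[
\Sym^nY\sim Y\times\PP^{(n-1)(N-2)}.
\]
Thus the stable birational type is determined in all cases. The birational type
is determined in all cases but one: when $n$ is even, $n>N$ and $\ind A\geq4$,
we prove only the stable statement.

Section~\ref{sec:frames} introduces twisted quadrics and the alternating
matrix attached to a set of points. Even symmetric powers are treated in
Section~\ref{sec:even} and odd ones in Section~\ref{sec:odd}. In
Section~\ref{sec:types} we classify products of symmetric powers up to stable
birational equivalence, as Koll\'ar did for Severi--Brauer varieties.

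The closest earlier work on twisted quadrics is due to Krashen \cite{Krashen},
who used $R$-equivalence on symmetric powers and varieties of \'etale
subalgebras to compute groups of zero-cycles on involution varieties; see also
\cite{CM}. When $A$ is split, our results can be obtained by reading Springer's
proof geometrically, so their substance lies in the nonsplit case. The argument
of \S\ref{subsec:index2} is that proof, carried out on a conic and in
coordinates like those of \cite{Mumford}. The use of the kernel of an
alternating matrix of odd size with denominators $\theta_j-\theta_i$ goes back
to Mestre \cite{Mestre}. The uniqueness of the curve in
Proposition~\ref{prop:curves} has an enumerative counterpart in the computation
of the Tevelev degrees of quadrics by Buch and Pandharipande \cite{BP}.

\section{Twisted quadrics and frames}
\label{sec:frames}

\subsection{Twisted quadrics and central simple algebras}
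\label{subsec:twisted}

We fix a field $F$, of any characteristic, and an algebraic closure $\Fbar$.
Varieties are quasi-projective and geometrically integral. An \emph{affine
bundle} is a torsor under a vector bundle; it is trivial over a dense open
subset of its base. If each of two varieties $X$, $X'$ becomes rational over
the function field of the other, then $X\approx X\times X'\approx X'$.

Let $A$ be a central simple $F$-algebra of degree $N\geq3$. For $1\leq k\leq N$,
let $\SB_k(A)$ be the variety of right ideals of dimension $kN$, and let
$P=\SB(A)=\SB_1(A)$. Over a splitting field we write $A=\End V$; then
$\SB_k(A)$ is the Grassmannian of $k$-dimensional subspaces of $V$. We use the
following results of Blanchet \cite{Blanchet} (see also \cite[\S1.C]{KMRT}):
\begin{enumerate}
\item[(B1)] for a field extension $K/F$, the variety $\SB_k(A)$ has a $K$-point
if and only if $\ind A_K$ divides $k$, and it is then rational over $K$;
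\item[(B2)] the index of $A$ over the function field of $\SB_k(A)$ is
$\gcd(k,\ind A)$.
\end{enumerate}

Linear projections make sense in the twisted setting. Let $D$ be a central
simple algebra which becomes $\End E$ over a splitting field. The complement of
$\PP(0\oplus E^{r-1})$ in $\PP(E^r)$ is the vector bundle
$\mathcal{H}om(\OO(-1),E^{r-1})$ over $\PP(E)$, and this identification is
$\operatorname{PGL}(E)$-equivariant. By descent, the complement of a twisted
linear subvariety of $\SB(M_r(D))$ is a vector bundle over $\SB(D)$.

A \emph{twisted quadric} is a geometrically integral hypersurface $Y\subset P$
of degree two. Over a splitting field it is defined by a quadratic form $q$ on
$V$, whose polar form we denote by $b$. If $A$ is split, $Y$ is an ordinary
quadric. If $A$ carries an orthogonal involution (a quadratic pair in
characteristic two), its isotropic right ideals of dimension $N$ form a smooth
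twisted quadric, the \emph{involution variety}; see \cite{Tao} and
\cite[\S3.1]{KT}.

Since the line bundle $\OO_P(Y)$ has degree two and is defined over $F$, the
exponent of $A$ divides two. Hence $\ind A$ is a power of two. If $Y$ has a
smooth $K$-point, then $A_K$ is split and $Y_K$ is rational, by projection from
that point. Finally, $Y_{\Fbar}$ spans $\PP(V)$, and $b(y,y')\neq0$ for general
points $y$, $y'$ of $Y_{\Fbar}$. Indeed, otherwise every secant line would lie
in $Y_{\Fbar}$, which would be linear.

\subsection{Symmetric powers and \'etale algebras}

For a variety $X$, let $\Sym^nX=X^n/\mathfrak{S}_n$ and let $X^{(n)}$ be the
dense open subvariety where the $n$ points are distinct. It parametrizes the
closed subschemes $Z\subset X$ such that $\OO(Z)$ is an \'etale algebra of
dimension $n$. We set $X^{(0)}=\Spec F$. The following lemma is well known; its
last assertion is due to Mattuck \cite{Mattuck}.

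\begin{lem}
\label{lem:noname}
If $X'\sim X\times\Aff^r$ and $\dim X>0$, then
$\Sym^nX'\sim\Sym^nX\times\Aff^{nr}$. In particular, the symmetric powers of a
rational variety are rational.
\end{lem}

\begin{proof}
The points of $(X\times\Aff^r)^{(n)}$ that project isomorphically into $X$ form
the vector bundle over $X^{(n)}$ with fiber $\OO(Z)^r$ at $Z$. For the last
assertion take $X=\Aff^1$, so that $\Sym^nX=\Aff^n$.
\end{proof}

If $F$ is finite, then $A$ is split and a smooth twisted quadric $Y$ has a
rational point. So $Y$, its symmetric powers and the varieties $\SB_k(A)$ are
all rational, and the theorems below are trivially true for $Y$.
\emph{We therefore assume from now on that $F$ is infinite.}

\subsection{Frames and alternating matrices}

A point $Z\in P^{(n)}$ is a \emph{frame} if its $n$ geometric points are
linearly independent. It then spans a twisted linear subvariety $\SB(B)$, with
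$\deg B=n$. The frames spanning $\SB(B)$ correspond to the $n$-dimensional
\'etale subalgebras of $B$, see \cite[\S2.3]{KT}. The subalgebra $L_Z$ attached
to $Z$ is isomorphic to $\OO(Z)$. Over a splitting field, it consists of the
endomorphisms for which the points of $Z$ are eigenlines.

Let $Y\subset P$ be a twisted quadric. Given vectors $v_1$, \ldots, $v_n\in V$
with $q(v_i)=0$, and distinct scalars $\theta_1$, \ldots, $\theta_n$, define an
alternating matrix $z=z(v,\theta)$ by
\begin{equation}
\label{eq:z}
z_{ii}=0,\qquad z_{ij}=\frac{b(v_i,v_j)}{\theta_j-\theta_i}
\quad\text{for $i\neq j$.}
\end{equation}

\begin{lem}
\label{lem:pfaffian}
Suppose $b(v_i,v_j)\neq0$ for all $i\neq j$, and let $\theta\in\Fbar^n$ be
general. If $n$ is even, then $z$ is invertible. If $n$ is odd, then the kernel
of $z$ is spanned by one vector, all of whose coordinates are nonzero.
\end{lem}

\begin{proof}
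Let $n$ be even, and let $z'$ be obtained from $z$ by deleting the first two
rows and columns. As a rational function of $\theta$, the Pfaffian $\Pf z$ is
the sum of $z_{12}\Pf z'$ and of terms that are regular along
$\theta_1=\theta_2$. By induction, $\Pf z'$ is a nonzero function of
$\theta_3$, \ldots, $\theta_n$. Hence $\Pf z$ has a pole, so it is not zero.

Let $n$ be odd, and let $z_{\hat\imath}$ be obtained by deleting the $i$-th row
and column. By the even case $\Pf z_{\hat\imath}\neq0$ for every $i$. So $z$
has rank $n-1$, and its kernel is spanned by
$\bigl((-1)^i\Pf z_{\hat\imath}\bigr)_{1\leq i\leq n}$.
\end{proof}

\section{Even symmetric powers}
\label{sec:even}

In this section $n$ is a positive even integer and $Y\subset P=\SB(A)$ is a
twisted quadric. We allow $Y$ to be singular, except in \S\ref{subsec:index2}.

\subsection{Frames and alternating forms}

Suppose $n\leq N$. Let $G=\SB_n(A)$, and let $\pi\colon\Pi\to G$ be the
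universal family of twisted linear subvarieties of dimension $n-1$ in $P$. Thus
$\Pi$ is the Severi--Brauer scheme of an Azumaya algebra $\cB$ of degree $n$
over $G$. Let $\cI$ be the inverse image of $\OO_P(Y)$ on $\Pi$, and consider
the vector bundles
\[
\cQ=\pi_*\cI,\qquad\cA=\pi_*\bigl(\Omega^1_{\Pi/G}\otimes\cI\bigr).
\]
The equation of $Y$ gives a section of $\cQ$, which we still call $q$. Sections
of $\cB$ induce vector fields along the fibers of $\pi$. Contraction therefore
defines a bilinear pairing
\[
\cA\times\cB\to\cQ,\qquad(z,\theta)\mapsto z\cdot\theta.
\]

All of this is defined over $F$. To make it explicit, extend scalars to split
$A$ and consider the fibers at a subspace $W\subset V$. The fiber of $\cB$ is
$\End W$, and the fiber of $\cQ$ is the space of quadratic forms on $W$. The
Euler sequence identifies the fiber of $\cA$ with the space of alternating
bilinear forms on $W$, in such a way that
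\[
(z\cdot\theta)(x)=z(x,\theta x)\qquad\text{for $x\in W$.}
\]
If $z$ is nondegenerate, every bilinear form on $W$ equals $z(x,\theta y)$ for
a unique $\theta$. Hence $\theta\mapsto z\cdot\theta$ is onto, and its kernel
$S_z$ has dimension $n(n-1)/2$.

Let $\cM$ be the scheme of triples $(W,z,\theta)$ such that $z$ is
nondegenerate and $z\cdot\theta=q|_W$. It is an affine bundle over the open
subset of nondegenerate forms in $\cA$. This open subset meets every fiber of
$\cA\to G$, because $n$ is even. So $\cM$ is a variety which dominates $G$, and
its generic fiber over $G$ is rational. Let $\cM^0\subset\cM$ be the open
subset where $\theta$ has $n$ distinct eigenvalues. Finally, let $\cL$ be the
vector bundle over $Y^{(n)}$ with fiber $\OO(Z)$ at $Z$.

\begin{prop}
\label{prop:dictionary}
The open subset $\cM^0$ is not empty. The map that sends $(W,z,\theta)$ to the
eigenlines of $\theta$, with the function on them given by the eigenvalues, is
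an open immersion $\cM^0\hookrightarrow\cL$.
\end{prop}

\begin{proof}
Consider a pair $(W,\theta)$ over any base scheme, such that the characteristic
polynomial of $\theta$ is separable. Locally for the \'etale topology, $A$ is
split and $W$ has a basis $v_1$, \ldots, $v_n$ with $\theta v_i=\theta_iv_i$,
where the $\theta_j-\theta_i$ are invertible for $i\neq j$. For
$x=\sum x_iv_i$ and any alternating form $z$ we have
\begin{align*}
z(x,\theta x)&=\sum_{i<j}x_ix_j\,(\theta_j-\theta_i)\,z(v_i,v_j),\\
q(x)&=\sum_ix_i^2\,q(v_i)+\sum_{i<j}x_ix_j\,b(v_i,v_j).
\end{align*}
Hence $z\cdot\theta=q|_W$ if and only if $q(v_i)=0$ for all $i$ and the matrix
of $z$ is \eqref{eq:z}. Thus $\cM^0$ is identified with the open subscheme of
$\cL$ on which $Z$ is a frame, the values $\theta_i$ are distinct, and the
matrix \eqref{eq:z} is invertible.

Since $n\leq N$, general points $v_1$, \ldots, $v_n$ of $Y_{\Fbar}$ are linearly
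independent and satisfy $b(v_i,v_j)\neq0$ for $i\neq j$. So this open subscheme
is not empty, by Lemma~\ref{lem:pfaffian}.
\end{proof}

\subsection{Symmetric powers and twisted Grassmannians}

Proposition~\ref{prop:dictionary} describes $\Sym^nY\times\Aff^n$. We can
remove the factor $\Aff^n$ because $\cM$ depends linearly on $\theta$ in two
ways: for a fixed frame, and for a fixed form $z$.

\begin{thm}
\label{thm:even}
If $n$ is even and $n\leq N$, then
\[
\Sym^nY\sim\SB_n(A)\times\PP^{n(n-2)}.
\]
\end{thm}

\begin{proof}
If $n=2$, a general line meets $Y$ in two distinct points and is spanned by
them, so $\Sym^2Y\sim\SB_2(A)$. Suppose $n\geq4$.

Let $K=F(G)$, and let $B$ and $\cM^0_K$ be the generic fibers of $\cB$ and
$\cM^0$. By Proposition~\ref{prop:dictionary}, the map that sends a frame
$Z\in Y^{(n)}$ to its span is dominant onto $G$. Its generic fiber $\cF$ is an
integral $K$-scheme with the same function field as $\Sym^nY$. We have to show
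that $\cF$ is rational over $K$, of dimension $n(n-2)$. Note that $\cM^0_K$ is
open in the vector bundle $\cL|_{\cF}$, whose fiber at $Z$ is the subalgebra
$L_Z$.

For a point $(z,\theta)$ of $\cM^0_K$ with frame $Z$, and a linear map
$\lambda\colon B\to K^n$, consider the conditions
\begin{enumerate}
\item[(a)] the restriction of $\lambda$ to $L_Z$ is bijective;
\item[(b)] the restriction of $\lambda$ to $S_z$ is surjective.
\end{enumerate}
They define an open subset of $\cM^0_K\times\Hom_K(B,K^n)$. It is not empty,
since $\dim L_Z=n$ and $\dim S_z=n(n-1)/2\geq n$. As the product is rational
and $K$ is infinite, this open subset has a $K$-point
$(z_0,\theta_0,\lambda)$. Fix this $\lambda$, put $c=\lambda(\theta_0)$, and
let $\Sigma\subset\cM^0_K$ be the subscheme where (a) and (b) hold and
$\lambda(\theta)=c$. It contains $(z_0,\theta_0)$.

Over the open subset of $\cF$ where (a) holds, the equation
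$\lambda(\theta)=c$ defines a section of $\cL$, and $\Sigma$ is open in this
section. Therefore $\Sigma$ is isomorphic to a dense open subset of $\cF$.

On the other hand, if $z$ is nondegenerate and satisfies (b), then the linear
map $\theta\mapsto\bigl(z\cdot\theta,\lambda(\theta)\bigr)$ is onto. Over the
open subset of such forms $z$, the equations
\[
z\cdot\theta=q,\qquad\lambda(\theta)=c
\]
thus define an affine bundle of rank $n(n-1)/2-n$, in which $\Sigma$ is open.
Since $z$ ranges over an open subset of a $K$-vector space of dimension
$n(n-1)/2$, it follows that $\Sigma$ is rational of dimension $n(n-2)$.
\end{proof}

For arbitrary even $n$ we apply Theorem~\ref{thm:even} to a cone over $Y$.

\begin{thm}
\label{thm:evenstable}
If $n$ is even and $e=\gcd(n,\ind A)$, then $\Sym^nY\approx\SB_e(A)$.
\end{thm}

\begin{proof}
Choose $r$ with $rN\geq n$ and let $A'=M_r(A)$. By \S\ref{subsec:twisted}, an
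open subset of $\SB(A')$ is a vector bundle over $P$. The closure $Y'$ of the
inverse image of $Y$ is a twisted quadric in $\SB(A')$, and
$Y'\sim Y\times\Aff^{(r-1)N}$. Lemma~\ref{lem:noname} and
Theorem~\ref{thm:even} give
\[
\Sym^nY\approx\Sym^nY'\approx\SB_n(A').
\]
For any extension $K/F$, the index of $A_K$ divides $n$ if and only if it
divides $e$. By (B1), each of $\SB_n(A')$ and $\SB_e(A)$ is rational over the
function field of the other. Hence $\SB_n(A')\approx\SB_e(A)$.
\end{proof}

\subsection{Algebras of index at most two}
\label{subsec:index2}

When $\ind A\leq2$, the variety $\SB_e(A)$ in Theorem~\ref{thm:evenstable} is
rational. In this case we can avoid stabilization for every even $n$, by
projecting onto a conic.

\begin{thm}
\label{thm:index2}
If $Y$ is smooth and $\ind A\leq2$, then $\Sym^nY$ is rational for every even
$n$.
\end{thm}

\begin{proof}
Either $A$ is split or it is a matrix algebra over a quaternion algebra. In
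both cases \S\ref{subsec:twisted} provides a conic $C$ and a vector bundle
$\cV\to C$ which is an open subset of $P$. Over $\Fbar$ we have
\[
V=S\oplus V_0,\qquad C=\PP(S),\qquad\cV=\OO(1)\otimes V_0,
\]
with $\dim S=2$. Moving this decomposition by a general element of $A^\times$,
we may assume $q|_{V_0}\neq0$ and $b(V_0,V)\neq0$. The restriction of
$\OO_P(Y)$ to $\cV$ is the inverse image of a line bundle $\cJ$ of degree two
on $C$, and $Y\cap\cV$ is the zero scheme of a section $\Phi$ of it.

Write $n=2k+2$. Fix an effective divisor $D$ of degree two on $C$, and let
\[
E=H^0\bigl(C,\cV(kD)\bigr),\qquad\text{so that}\quad\dim E=n(N-2).
\]
Over $\Fbar$, let $\delta$ be a binary quadratic form defining $D$. The
elements of $E$ are the quotients $w=u/\delta^k$, where $u$ is a binary form of
degree $n-1$ with coefficients in $V_0$, and
\[
\delta^{2k}\,\Phi(w)=q\bigl(\delta(s)^ks+u(s)\bigr)\qquad\text{for $s\in S$.}
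\]
So $\Phi(w)$ is a section of the line bundle $\cJ(2kD)$, of degree $2n-2$.

For $0\leq j\leq n$, let $\cE_j$ be the scheme of pairs $(w,\Delta)$, where
$w\in E$ and $\Delta\in(C\smallsetminus D)^{(j)}$ is a divisor on which
$\Phi(w)$ vanishes. Sending $(w,\Delta)$ to $w(\Delta)$ maps $\cE_j$ to the
open subset of $Y^{(j)}$ of subschemes of $\cV$ that project isomorphically
into $C\smallsetminus D$. A binary form of degree $n-1$ takes arbitrary values
at $j$ distinct points. Therefore $\cE_j$ is an affine bundle of rank
$(n-j)(N-2)$ over this open subset. In particular,
\[
\cE_n\sim\Sym^nY\qquad\text{and}\qquad
\cE_{n-2}\sim\Sym^{n-2}Y\times\Aff^{2(N-2)}.
\]
Let $\cE_j^0\subset\cE_j$ be the open subset where $\Phi(w)$ has $2n-2$
distinct zeros, all outside $D$. Replacing $\Delta$ by the complementary set of
zeros defines an isomorphism $\cE_n^0\simeq\cE_{n-2}^0$. The theorem follows by
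induction on $n$ once we know that these open subsets are not empty.

To check this we work over $\Fbar$. Since $q|_{V_0}\neq0$, the section
$\Phi(w)$ does not vanish at the points of $D$ for general $w$. The variety
$\cE_1$ has the same dimension as $E$. We view its points as pairs $(w,y)$,
where $y=w(s)\in Y$ for some $s\notin D$. For general $y$ we have
$b(y,V_0)\neq0$, because $Y$ spans $\PP(V)$. The derivative of $w$ at $s$ can
be prescribed freely, and changing it by $v_0\in V_0$ changes the derivative of
$\Phi(w)$ by $b(y,v_0)$. So the pairs for which $\Phi(w)$ has a multiple zero
at $s$ form a proper closed subset of $\cE_1$. This subset cannot dominate $E$.
Hence, for general $w$, the zeros of $\Phi(w)$ are simple and lie outside $D$.
\end{proof}

\section{Odd symmetric powers}
\label{sec:odd}

We now let $n\geq3$ be odd, and we assume that the twisted quadric
$Y\subset P$ is smooth. Its tangent bundle is denoted by $T_Y$.

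\subsection{Rational curves through an odd number of points}

Let $\cC$ be the $F$-scheme of morphisms $x\colon\PP^1\to Y$, of degree $n-1$
in $P$, such that
\begin{equation}
\label{eq:balanced}
H^0\bigl(\PP^1,x^*T_Y\otimes\OO(-n)\bigr)=0.
\end{equation}
Let $\cH$ be the variety of pairs $(T,\iota)$, where $T\in(\PP^1)^{(n)}$ and
$\iota\colon T\to Y$ is a morphism. It is an open subvariety of
$(\PP^1\times Y)^{(n)}$, and it is smooth over $(\PP^1)^{(n)}$.

\begin{prop}
\label{prop:curves}
The scheme $\cC$ is not empty, and the restriction map
\[
\cC\times(\PP^1)^{(n)}\to\cH,\qquad(x,T)\mapsto(T,x|_T),
\]
is an open immersion.
\end{prop}

\begin{proof}
We may assume $F=\Fbar$. The bundle $x^*T_Y$ has rank $N-2$ and degree
$(N-2)(n-1)$, so $x^*T_Y(-n)$ has Euler characteristic zero. For $x\in\cC$ it
therefore has no cohomology at all. It follows that $H^1(\PP^1,x^*T_Y)=0$, so
that $\cC$ is smooth with tangent space $H^0(\PP^1,x^*T_Y)$ at $x$, see
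\cite[II.1.7]{KollarRC}. It also follows that this tangent space restricts
isomorphically onto $H^0(T,x^*T_Y)$ for every $T$. Hence the restriction map is
\'etale. It remains to show that it is injective on points and that $\cC$ is
not empty.

Choose a coordinate $t$ on $\PP^1$ such that
$T=\{\theta_1,\ldots,\theta_n\}\subset\Aff^1$, and let $p=\prod(t-\theta_i)$.
Let $v_1$, \ldots, $v_n$ be nonzero vectors with $q(v_i)=0$, and let $z$ be the
matrix \eqref{eq:z}. The elements of $V[t]$ of degree at most $n-1$ whose value
at each $\theta_i$ is a multiple of $v_i$ are the polynomials
\[
x_c=p\sum_{i=1}^n\frac{c_iv_i}{t-\theta_i},\qquad c\in F^n.
\]
Decomposing into partial fractions, we find
\begin{equation}
\label{eq:qxc}
q(x_c)=p^2\sum_{i<j}\frac{c_ic_j\,b(v_i,v_j)}{(t-\theta_i)(t-\theta_j)}
=-p^2\sum_{i=1}^n\frac{c_i\,(zc)_i}{t-\theta_i}.
\end{equation}
Thus, if no coordinate of $c$ vanishes, $q(x_c)=0$ is equivalent to $zc=0$.

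Let $x\colon\PP^1\to Y$ be a morphism of degree $n-1$. It is given by a
polynomial of degree $n-1$ without zeros, and we choose the $v_i$ so that this
polynomial is $x_{\one}$, where $\one=(1,\ldots,1)$. Then $z\one=0$. Polarizing
\eqref{eq:qxc}, we see that $b(x_{\one},x_c)=0$ if and only if $zc=0$. Now, the
tangent space to $Y$ at a point $y$ is $\Hom(y,y^\perp/y)$. Since
$H^1(\PP^1,\OO)=0$, the space $H^0(\PP^1,x^*T_Y)$ is the quotient by
$Fx_{\one}$ of the space of polynomials $x'$ of degree at most $n-1$ with
$b(x_{\one},x')=0$. The section defined by $x'$ vanishes on $T$ if and only if
$x'$ has the form $x_c$. Therefore
\begin{equation}
\label{eq:kernel}
H^0\bigl(\PP^1,x^*T_Y(-T)\bigr)\simeq(\ker z)/F\one.
\end{equation}

Suppose $x\in\cC$, so that $\ker z=F\one$. Any morphism $\PP^1\to Y$ of degree
$n-1$ that agrees with $x$ on $T$ is given by some $x_c$ with all $c_i\neq0$
and $q(x_c)=0$. Then $c\in F\one$, and the morphism is $x$. This proves
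injectivity.

Finally, take the $v_i$ and the $\theta_i$ general. By
Lemma~\ref{lem:pfaffian}, we may rescale the $v_i$ so that $\ker z=F\one$. Then
$q(x_{\one})=0$. If $x_{\one}$ had a zero or had degree less than $n-1$, there
would be a polynomial $x''$ of degree at most $n-2$ with $q(x'')=0$, whose
value at each $\theta_i$ is a nonzero multiple of $v_i$. For every
$a\notin T$, the product $(t-a)x''$ would then be of the form $x_c$ with
$zc=0$. These products span a plane, a contradiction. So $x_{\one}$ defines a
morphism of degree $n-1$, which lies in $\cC$ by \eqref{eq:kernel}.
\end{proof}

\subsection{Residual points}

In order to apply Proposition~\ref{prop:curves} to a subscheme of $Y$, we need
to place it on $\PP^1$. When $A$ is not split there are no linear forms on $P$.
However, there are quadratic forms, namely the sections of $\OO_P(Y)$, and we
use the ratio of two of them.

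\begin{thm}
\label{thm:odd}
If $Y$ is smooth and $n$ is odd, then
\[
\Sym^nY\sim Y\times\Sym^{n-1}Y\sim Y\times\PP^{(n-1)(N-2)}.
\]
\end{thm}

\begin{proof}
We may assume $n\geq3$. Over its own function field $Y$ is rational, so the
second equivalence follows from Lemma~\ref{lem:noname}. We prove the first.

Let $q_0$, $q_1\in H^0\bigl(P,\OO_P(Y)\bigr)$. For $x\in\cC$, consider
\[
\Psi_x=t\,q_0\bigl(x(t)\bigr)-q_1\bigl(x(t)\bigr),
\]
which is a polynomial of degree at most $2n-1$, well defined up to a scalar
factor. Call $x$ \emph{transversal} if $\Psi_x$ has $2n-1$ distinct roots and
$q_0\circ x$ vanishes at none of them. This is an open condition on
$(x,q_0,q_1)$.

We claim that it is satisfied by some triple over $\Fbar$. Take $x\in\cC$.
Choose $q_0$ not vanishing at $x(\infty)$, and then $q_1$ such that $q_0\circ x$
and $q_1\circ x$ have no common zero. Let $g=(q_1\circ x)/(q_0\circ x)$.
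Replacing $(q_0,q_1)$ by $(\alpha q_0,q_1-\beta q_0)$ with $\alpha\neq0$ turns
$\Psi_x$ into $(q_0\circ x)(\alpha t+\beta-g)$. This polynomial has degree
$2n-1$ and is prime to $q_0\circ x$. If it has a multiple root $\tau$, then
$\alpha=g'(\tau)$ and $\beta=g(\tau)-\alpha\tau$. The pairs $(\alpha,\beta)$ of
this form lie on a curve, so a general pair proves the claim.

Since $F$ is infinite, we can now fix $q_0$ and $q_1$ \emph{over $F$} such that
the open subset of transversal curves in $\cC$ is not empty. Let $f=q_1/q_0$,
a rational function on $Y$. Say that a pair $(T,\iota)$, with $T$ \'etale of any
degree, is \emph{adapted} if $T\subset\Aff^1$, the section $q_0\circ\iota$
vanishes nowhere, and $f\circ\iota=t$ on $T$. For every $j$, the map
$(T,\iota)\mapsto\iota(T)$ identifies the adapted pairs of degree $j$ with the
open subset of $Y^{(j)}$ on which $q_0$ does not vanish and $f$ takes $j$
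distinct values. So we obtain two locally closed subschemes of $\cH$:
\begin{enumerate}
\item[(a)] the subscheme $U$ of adapted pairs, which is isomorphic to an open
subset of $Y^{(n)}$;
\item[(b)] the subscheme $U'$ of pairs $(T'\sqcup\{\infty\},\iota)$ such that
$(T',\iota|_{T'})$ is adapted, which is isomorphic to an open subset of
$Y\times Y^{(n-1)}$.
\end{enumerate}

Let $\cR_j$ be the scheme of pairs $(x,T)$, where $x\in\cC$ is transversal and
$T$ is a divisor of degree $j$ contained in the set of roots of $\Psi_x$. For
transversal $x$, a pair $(T,x|_T)$ is adapted exactly when $T\subset\Aff^1$ and
$\Psi_x$ vanishes on $T$. Restricting the open immersion of
Proposition~\ref{prop:curves} to $U$ and to $U'$, we get open immersions
\[
\cR_n\hookrightarrow U\qquad\text{and}\qquad\cR_{n-1}\hookrightarrow U'.
\]
The schemes $\cR_n$ and $\cR_{n-1}$ are not empty, and they are isomorphic:
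replace $T$ by its complement among the $2n-1$ roots of $\Psi_x$. Hence
$Y^{(n)}\sim Y\times Y^{(n-1)}$.
\end{proof}

\begin{remark}
The rational map $\Sym^nY\dashrightarrow Y$ of Theorem~\ref{thm:odd} is
explicit. It sends the points represented by $v_1$, \ldots, $v_n$ to
$x(\infty)$, which is represented by
\[
\sum_{i=1}^n(-1)^i\,\Pf(z_{\hat\imath})\,v_i,
\qquad\text{where }z_{ij}=\frac{b(v_i,v_j)}{f(v_j)-f(v_i)}\text{ for $i\neq j$.}
\]
This gives a closed formula for the rational point in Springer's theorem, for
points in general position. Theorem~\ref{thm:odd} concerns isotropic ideals of
dimension $N$ only. It does not settle whether an anisotropic involution on a
nonsplit algebra stays anisotropic over extensions of odd degree; see
\cite{Nokhodkar} for that problem.
\end{remark}

\section{Stable birational types}
\label{sec:types}

We keep a smooth twisted quadric $Y\subset\SB(A)$. By the Lang--Nishimura
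lemma, stably birational smooth projective varieties have rational points over
the same extensions of $F$.

\subsection{Products of symmetric powers}

\begin{thm}
\label{thm:products}
Let $n_1$, \ldots, $n_r$ be positive integers, and let
\[
X=\Sym^{n_1}Y\times\cdots\times\Sym^{n_r}Y.
\]
If some $n_i$ is odd, then $X\approx Y$. Otherwise $X\approx\SB_e(A)$, where
$e=\gcd(n_1,\ldots,n_r,\ind A)$. The varieties $\SB_e(A)$ that occur in this
way, for distinct values of $e$, are not stably birational to each other. If
$Y(F)=\emptyset$, none of them is stably birational to $Y$.
\end{thm}

\begin{proof}
If $n_1$ is odd, Theorem~\ref{thm:odd} allows us to replace the first factor by
$Y$. Over $F(Y)$ the other factors are rational by Lemma~\ref{lem:noname}, so
$X\approx Y$.

If all $n_i$ are even, Theorem~\ref{thm:evenstable} gives
$X\approx\prod\SB_{e_i}(A)$ with $e_i=\gcd(n_i,\ind A)$. By (B1), this product
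and $\SB_e(A)$ have rational points over the same fields, and both are rational
over these fields. Hence they are stably birational.

If $\SB_e(A)\approx\SB_{e'}(A)$, each has a point over the function field of
the other. By (B1) and (B2), $e$ and $e'$ divide each other. Suppose finally
that $Y\approx\SB_e(A)$. Then $Y$ has a point over the function field of
$\SB_e(A)$, which therefore splits $A$. By (B2) we have $e=1$. Since the $n_i$
are even and $\ind A$ is a power of two, $A$ is split. So $\SB_e(A)$ has an
$F$-point, and so does $Y$.
\end{proof}

\begin{cor}
Suppose $Y(F)=\emptyset$, and let $d=\max(2,\ind A)$. For $m$, $n\geq1$ we have
$\Sym^mY\approx\Sym^nY$ if and only if $\gcd(m,d)=\gcd(n,d)$. The variety
$\Sym^nY$ is stably rational if and only if $d$ divides $n$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:products} with $r=1$, and use (B1) for the last
assertion.
\end{proof}

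\subsection{Isotropic \'etale subalgebras}

The maximal \'etale subalgebras of $A$ are parametrized by a rational variety,
which is birational to $\Sym^N\SB(A)$, see \cite{KS}. The case $n=N$ of
Theorem~\ref{thm:even} gives the analogue for algebras with involution.

\begin{cor}
Let $A$ have even degree $N\geq4$ and carry an orthogonal involution, or a
quadratic pair in characteristic two. Consider the $N$-dimensional \'etale
subalgebras $L\subset A$ such that every primitive idempotent of
$L\otimes_F\Fbar$ generates an isotropic right ideal. They are parametrized by
a rational variety of dimension $N(N-2)$.
\end{cor}

\begin{proof}
The points of the frame attached to $L$ are the right ideals generated by the
primitive idempotents. So the variety in question is the open subset of frames
in $Y^{(N)}$, where $Y$ is the involution variety. Apply
Theorem~\ref{thm:even}, noting that $\SB_N(A)=\Spec F$.
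\end{proof}

\begin{example}
Let $A=Q_1\otimes Q_2$ be a biquaternion division algebra, and let $C_1$, $C_2$
be the conics of the quaternion algebras $Q_1$, $Q_2$. The Segre embedding
makes $Y=C_1\times C_2$ a twisted quadric in $\SB(A)$. Exactly three stable
birational types occur among its symmetric powers. The odd powers are
birational to $Y\times\PP^{2(n-1)}$. For $n\equiv2\bmod4$ we get the stable
birational type of $\SB_2(A)$, a twisted form of Klein's quadric. For
$n\equiv0\bmod4$ the symmetric power is stably rational, and
$\Sym^4Y\sim\PP^8$.
\end{example}

\end{document}
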